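# An Easier Way to Have Your Cake and Redistrict It Too

Claude

*Autonomous unpublished manuscript*

**Abstract.** A party meets its *geometric target* if it wins at least the average, rounded down, of its seat counts under its best and worst district maps. Benadè, Procaccia and Tucker-Foltz proved that in their state-cutting model some map meets the targets of both parties, however much the parties disagree about where their voters live. Their proof uses eight lemmas and a long separate analysis for a party that believes it holds a majority. We give a short, self-contained proof of the full theorem. It uses one operation, which trades territory between a won district and a lost district until one of them is tied. The only result it relies on is the intermediate value theorem.

## 1 Introduction

A party that draws a state's electoral districts can change the number of seats it wins without changing a single vote. Fair division suggests a standard by which to judge the resulting map. Let each party count the seats it would win under its best map and under its worst, and require that it receive the average, rounded down. This is the *geometric target* of Landau and Su [7]. A map that meets the targets of both parties is a *GT partition*.

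Each party makes this calculation from its own forecast, and the two forecasts may be unrelated. Nevertheless, Benadè, Procaccia and Tucker-Foltz [2] showed that a GT partition always exists in their *state-cutting* model, in which the state is an interval and districts are pieces of cake. They use a cut-and-choose protocol, and most of the difficulty arises when the chooser believes it has a statewide majority. This leads us to ask:

> *Is there one short argument that satisfies the chooser, whether or not it has a majority?*

**Our approach.** We keep the cut-and-choose outline of [2] and change two things.

First, we create tied districts by local exchanges, starting directly from a party's best or worst map. The original proof introduces a largest region on which a party's support is exactly one half, derives formulas for the best and worst seat counts from its size, and divides regions proportionally. We need none of these steps.

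Second, we consider the chooser's support in *the region left for it to redistrict*, rather than in the whole state. If it has a majority there, it can win every district there. If not, it can create enough ties there. Each case takes a few lines, and together they replace both the minority case of [2] and the majority case in its Appendix B.

**Our results.** Section 2 states the model. Section 3 proves the main theorem of [2] (Theorem 2 there) with no additional assumptions: the densities are arbitrary measurable functions, districts are finite unions of intervals, and both targets are met exactly.

**Related work.** The closest work is [2], to which the model and the theorem are due. We also borrow several ideas from its proof. The party with less at stake cuts, and the other extends that cut to a region of its own and keeps the better half. The tie-reversal argument in our Lemma 2 comes from the proof of their Lemma 10. The idea of letting the chooser win every district it draws appears in a subcase of their Appendix B. Our comparisons and numbering refer to the arXiv version of [2]. We have not seen the text of the journal version, and we know of no other proof of the theorem.

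The continuous exchange in Lemma 3 is a standard moving-knife argument, in the spirit of Austin [1]. Redrawing two districts at a time is also familiar, both from recombination chains [3] and from the proof in [2] for parties that share a forecast. We do not need a simultaneous bisection theorem such as that of Hobby and Rice [5].

Further afield, Landau, Reid and Yershov [6] proposed a fair division protocol for redistricting, whose relation to the geometric target is studied in [4, 7]. Other two-party protocols appear in [8, 9].

## 2 The State-Cutting Model

The state is the interval $[0,1]$, with population given by Lebesgue measure $\mu$. There are $m\ge 1$ seats and two parties. Each party $i\in\{1,2\}$ has a measurable function $f_i:[0,1]\to[0,1]$, and believes that a fraction $f_i(x)$ of the voters at $x$ support it while the rest support its opponent. No relation between $f_1$ and $f_2$ is assumed.

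A *region* is a finite union of subintervals of $[0,1]$. We ignore finite sets of points, so regions may be taken to be closed, and disjoint regions may share endpoints. The *size* of a region $R$ is $|R|:=m\mu(R)$, and its *margin* for party $i$ is

$$a_i(R):=\int_R\Big(f_i(x)-\frac12\Big)\,dx .$$

A *district* is a region of size $1$. It is *tied for $i$* if its margin for $i$ is zero. A *plan* of a region is a division of that region into disjoint districts. Every region of integer size has a plan, obtained by cutting from left to right.

An *$m$-partition* $(P,T)$ consists of a plan $P$ of $[0,1]$ and a tie-breaking rule $T:P\to\{1,2\}$. Party $i$ *wins* $D\in P$ if $a_i(D)>0$, or if $a_i(D)=0$ and $T(D)=i$. Each party thus counts its wins according to its own beliefs.

Let $b_i$ and $w_i$ be the largest and smallest numbers of districts that party $i$ wins in any $m$-partition, and put

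$$k_i:=\left\lfloor\frac{b_i-w_i}{2}\right\rfloor .$$

The *geometric target* of party $i$ is $\lfloor (b_i+w_i)/2\rfloor=w_i+k_i$. A *GT partition* is an $m$-partition in which each party wins at least its target. All we need to know about these numbers is that

$$2k_i\le b_i\qquad\text{and}\qquad 2k_i\le m-w_i, \tag{1}$$

which holds because $0\le w_i\le b_i\le m$.

For example, let $m=4$ and $Q=[0,\frac14]$. Suppose $f_1=f_2=1$ on $Q$, while $f_1=0$ and $f_2=\frac38$ elsewhere. A district is tied for party 1 when half of it lies in $Q$, and for party 2 when a fifth of it does. Hence $(w_1,b_1)=(0,2)$ and $(w_2,b_2)=(1,4)$, so $k_1=k_2=1$ and the targets are $1$ and $2$. Cutting the state into four intervals gives party 2 only one seat.

## 3 Existence of GT Partitions

**Theorem 1** (Benadè, Procaccia and Tucker-Foltz [2]). *Every two-party instance of the state-cutting problem has a GT partition.*

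The idea is that $k_i$ tied districts satisfy party $i$, whatever happens in the rest of the state. One party draws twice as many ties as it needs and splits them into two groups. The other party decides which group stays and redraws everything else. Our first lemma shows that ties suffice, and the second produces them.

**Lemma 2.** *If an $m$-partition has $k_i$ districts that are tied for party $i$ and whose ties are broken in its favor, then party $i$ meets its target.*

*Proof.* Break these $k_i$ ties the other way. Party $i$ loses $k_i$ seats and still has at least $w_i$, by the definition of $w_i$. So it had at least $w_i+k_i$. ∎

**Lemma 3.** *Let $a$ be $a_i$ or $-a_i$, and let $k\ge0$. Suppose that a region $R$ has $a(R)\ge0$ and has a plan in which at least $k$ districts have $a\le 0$. Then $R$ has a plan in which every district has $a\ge0$ and at least $k$ districts have $a=0$.*

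*Proof.* Among the plans of $R$ in which at least $k$ districts have $a\le0$, take one with the most tied districts, that is, districts with $a=0$. It suffices to show that none of its districts has $a<0$.

Suppose that $a(D)<0$. Since $a(R)\ge0$, another district $E$ has $a(E)>0$. For $t\in[0,1]$, form a district $D_t$ from $D$ by exchanging its leftmost part of size $t$ for the leftmost part of $E$ of size $t$. Then $a(D_t)$ varies continuously from $a(D)<0$ to $a(E)>0$, so $a(D_t)=0$ for some $t$.

Replace $D$ and $E$ by $D_t$ and $(D\cup E)\setminus D_t$. The number of districts with $a\le0$ has not decreased, because $D_t$ takes the place of $D$. The number of tied districts has increased, a contradiction. ∎

With $k=0$, the lemma says that a region of integer size and nonnegative margin can be divided into districts of nonnegative margin.

*Proof of Theorem 1.* Name the parties so that $k_1\le k_2$.

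**Party 1 cuts.** There are $2k_1$ disjoint districts that are tied for party 1. To see this, apply Lemma 3 to $[0,1]$ with $k=2k_1$, using (1):

- If $a_1([0,1])\ge0$, take $a=a_1$ and a worst partition for party 1. The $m-w_1\ge2k_1$ districts it does not win have $a\le0$.
- Otherwise, take $a=-a_1$ and a best partition for party 1. The $b_1\ge2k_1$ districts it wins have $a\le0$.

Split the tied districts into two groups of $k_1$, with unions $G$ and $G'$.

**Party 2 chooses.** By (1), party 2 wins at least $2k_2$ districts in a best partition. Let $W$ be the union of $2k_2$ of them, so that $a_2(W)\ge0$. The regions $W\cap G'$ and $W\cap G$ are disjoint, and each has size at most $k_1\le k_2$. We can therefore share out the rest of $W$ between them to obtain a division of $W$ into regions $H\supseteq W\cap G'$ and $H'\supseteq W\cap G$, each of size $k_2$. Thus $H$ is disjoint from $G$, and $H'$ is disjoint from $G'$. Since $a_2(H)+a_2(H')\ge0$, we may assume by symmetry that $a_2(H)\ge0$.

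Keep the $k_1$ districts of $G$ and break their ties in favor of party 1. By Lemma 2, party 1 meets its target however the map is completed.

**Party 2 completes the map.** The remaining region $R:=[0,1]\setminus G$ has size $m-k_1$ and contains $H$. We break all ties in $R$ in favor of party 2.

If $a_2(R)\ge0$, then Lemma 3 with $k=0$ gives a plan of $R$ in which party 2 wins every district. This meets its target, since by (1),

$$m-k_1\ \ge\ m-k_2\ \ge\ w_2+k_2 .$$

If $a_2(R)<0$, use Lemma 3 with $k=0$ to divide $H$ into $k_2$ districts with $a_2\ge0$, and extend these arbitrarily to a plan of $R$. Applying Lemma 3 to this plan with $a=-a_2$ and $k=k_2$ gives a plan of $R$ with at least $k_2$ districts tied for party 2. By Lemma 2, party 2 meets its target. ∎

## 4 Discussion

In the last case, party 2 may need seats inside $G$, which was drawn without regard to its beliefs. The proof never has to find these seats, because Lemma 2 guarantees that they exist. This is why a majority chooser needs no separate analysis.

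The example from Section 2 shows this at work. There $G$ is a single district containing half of $Q$. Only a sixth of $R$ lies in $Q$, so $a_2(R)<0$, although party 2 believes it has a statewide majority. Divide $R$ into three districts that take $\frac15$, $\frac3{20}$ and $\frac3{20}$ of their population from $Q$. Party 2 wins the first on a tie and loses the other two. By its own count it also wins $G$, which brings it to its target of two seats.

The proof can be read as a procedure. Lemma 3 is used at most three times, and each exchange creates a new tie, so at most $3m$ exchanges are needed in all. The procedure takes the parties' best and worst partitions as input, so it does not settle the question in [2] of computing a GT partition from finitely many queries. Like the original proof, it is limited to two parties and does not keep districts connected.
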